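# A short proof of Kowalski's Ax–Schanuel theorem, without the integrability hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kowalski proved that a suitable formal map from a variety $V$ to a commutative algebraic group $A$, vanishing on a Zariski dense formal subvariety $W$, takes values in a formal subgroup of dimension at most $\dim V-\dim W$. In characteristic $p$ he needed a strong hypothesis on $A$. We give a short, self-contained proof that works for every $A$. A small addition gives Ax's theorem on formal subgroups over perfect fields of characteristic $p$.

## 1. Statement and background

Let $C$ be a perfect field, $V$ an integral $C$-scheme of finite type and dimension $d$, and $v\in V(C)$. Put $R=\mathcal O_{V,v}$, $K=\operatorname{Frac}R$ and $\widehat V=\operatorname{Spf}\widehat R$.

Let $W=\operatorname{Spf}S$, where $S$ is a quotient of $\widehat R$ of dimension $w$. We assume that $W$ is *Zariski dense*, meaning that $R\to S$ is injective, and *absolutely irreducible*, meaning that $S\otimes_C\overline C$ is a domain. Put $L=\operatorname{Frac}S$. Then $K\subset L$, and $C$ is algebraically closed in $L$.

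Let $A$ be a smooth commutative algebraic group over $C$. Write $\widehat A=\operatorname{Spf}C[[t]]$, with $t=(t_1,\dots,t_n)$ and group law $\oplus$. A formal map $F:\widehat V\to\widehat A$ is an $n$-tuple in the maximal ideal of $\widehat R$. We also view it as a point of $A(\widehat R)$.

- In characteristic $0$, $F$ is *special* if it pulls invariant $1$-forms back into $\Omega_R\subset\widehat R\otimes_R\Omega_R$. Differentials are taken over $C$ unless otherwise indicated.
- In characteristic $p$, let $q$ range over the powers of $p$, and let $N^q$ denote the subring of $q$-th powers in a ring $N$. We call $F$ an *$A$-limit* if for every $q$ there is $f_q\in A(R)$ with $F-f_q\in A(\widehat R^{\,q})$.

Kowalski defines an $A$-limit as a limit of points $g_m\in A(R)$ with $g_{m+1}-g_m\in A(\widehat R^{\,p^{m+1}})$. This implies our condition, since $\widehat R^{\,q}$ is closed in $\widehat R$.

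**Theorem 1.** *Let $F:\widehat V\to\widehat A$ vanish on $W$. Assume that $F$ is special if $\operatorname{char}C=0$, and an $A$-limit if $\operatorname{char}C=p$. Then $F$ factors through a formal subgroup of $\widehat A$ of dimension at most $d-w$.*

### Previous results

The main theorem of Kowalski [K19, Theorem 1.11] is Theorem 1 with an extra hypothesis in characteristic $p$: the group $A$ must be *integrable*. This means that $\widehat A\cong\widehat{A_0}^{\,n}$ for a one-dimensional group $A_0$ that is isomorphic to its Frobenius twist, and whose formal endomorphisms induce every scalar on invariant forms. His theorem extends Ax's work in characteristic $0$ [Ax] and his own on vector groups [K12].

His proof passes to a $p$-normalization of $V$ and bounds the span of the pulled-back invariant forms. It then alternates, infinitely often, between subtracting formal endomorphisms and dividing by Frobenius. I know of no other proof. The survey [K24] records the removal of integrability as open.

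Binyamini, Novikov and Saettone [BNS] recently proved a related rigid-analytic theorem for Hasse–Schmidt foliations, building on the characteristic $0$ work [BCFN]. They show that a translated image germ is independent of the base point, and hence is a subgroup germ. They use enlarged foliations, Zariski closedness of intersection-dimension loci, and the rigid identity principle.

### What is new

We give a direct proof in characteristic $p$ that needs no integrability. Take the Zariski closure of $f_q$ over $K^q$, extend scalars to $K$, and translate by $-f_q$. The result is an infinitesimal subscheme $Z_q$ of $A_K$, defined over $K\cap L^q$. As $q$ grows, these schemes increase while these fields decrease to $C$. So the union of the $Z_q$ is defined over $C$, and it is the required subgroup.

There is no normalization, no induction, and no use of endomorphisms or of the classification of formal groups. The principle that a constant translated image is a group is shared with [BNS], but here constancy follows from linear algebra. Intersecting the fields $L^q$ is an idea from [K19, Proposition 3.2]. The fields $K^q(f_q)$ form a tower of the kind studied in [Gr].

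The characteristic $0$ argument in §4 is a variant of Ax's; see also [Pi]. I claim no novelty for it. Section 5 contains extensions and is not needed for Theorem 1.

## 2. Preliminaries

A *branch* is a ring $B=\widehat R/\mathfrak p$ with $\mathfrak p$ a minimal prime. Its fraction field is always denoted $M$. We use four textbook facts.

**(F1)** The ring $\widehat R$ is reduced. Every branch has dimension $d$ and contains $R$ [EGA, IV 7.8.3].

**(F2)** A complete Noetherian local $C$-algebra that is a domain of dimension $w$, with residue field $C$, is finite over a power series subring $C[[s_1,\dots,s_w]]$ [Ma, Theorem 29.4].

**(F3)** A Noetherian local domain that is not a field is dominated by a discrete valuation ring with the same fraction field [EGA, II 7.1.7].

**(F4)** Let $k'/k$ be a field extension, $E$ a $k$-vector space, and $U\subset k'\otimes_kE$ a $k'$-subspace. Say that $U$ is *defined over* an intermediate field $k_1$ if it is spanned by vectors of $k_1\otimes_kE$. There is a smallest such field.

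For (F4), fix a basis of $E$ and choose a subset that gives a basis modulo $U$. The coefficients expressing the other basis vectors in terms of this subset, modulo $U$, generate the smallest field.

Let $\widehat\Omega_S$ be the completed module of differentials. Call $a\in L$ a *constant* if $da=0$ in $L\otimes_S\widehat\Omega_S$ (characteristic $0$), or if $a\in L^q$ for all $q$ (characteristic $p$).

**Lemma 2.**

*(a) In characteristic $p$, we have $L=L^qK$ and $[L:L^q]=q^w$. In characteristic $0$, the map $L\otimes_K\Omega_K\to L\otimes_S\widehat\Omega_S$ has rank at least $w$.*

*(b) Every constant is algebraic over $C$.*

*The same holds for any branch, with $(B,M,d)$ in place of $(S,L,w)$.*

*Proof.* We use only that $S$ is a quotient domain of $\widehat R$ containing $R$, so the proof also covers branches. Take $S_0=C[[s_1,\dots,s_w]]\subset S$ as in (F2), with fraction field $L_0$. Let $x$ be a tuple generating the maximal ideal of $R$. Every element of $S$ is a power series in $x$ over $C$.

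(a) In characteristic $p$ it follows that $S=S^q[x]$, so $L=L^qK$. Since $[L:L_0]=[L^q:L_0^q]$ is finite, $[L:L^q]=[L_0:L_0^q]=q^w$.

In characteristic $0$ the $dx_i$ generate $\widehat\Omega_S$, so the map is onto. Extend $\partial/\partial s_j$ to a derivation $\partial_j$ of $L$. It maps $S$ into a finite $S$-module, so it induces a linear form on $L\otimes_S\widehat\Omega_S$. These forms show that $ds_1,\dots,ds_w$ are linearly independent.

(b) Let $k_0\subset L_0$ be the field $\bigcap_qL_0^q$ in characteristic $p$, and the common kernel of the $\partial/\partial s_j$ in characteristic $0$.

A constant $a$ is algebraic over $k_0$. In characteristic $0$, differentiate its minimal polynomial over $L_0$. In characteristic $p$, if $a=b^q$, then the coefficients of the characteristic polynomial of $a$ over $L_0$ are the $q$-th powers of those of $b$.

Now write an element of $k_0$ as $g/h$ in lowest terms in the factorial ring $S_0$. In characteristic $p$, the multiplicity of each prime in $h$ is divisible by every $q$, so $h$ is a unit. In characteristic $0$, $h$ divides all its partial derivatives, and comparing orders shows that $h$ is a unit. Thus $k_0$ is a subfield of $S_0$ containing $C$, so $k_0=C$. ∎

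**Lemma 3.** *Assume $\operatorname{char}C=p$.*

*(a) For every branch, $M=M^q\otimes_{K^q}K$. Hence $M\otimes_{M^q}M=M\otimes_{K^q}K$.*

*(b) If $k$ is a field with $K^q\subset k\subset K\cap L^q$, then $\dim_k\Omega_{k/K^q}\le d-w$.*

*Proof.* (a) By Lemma 2, the map $M^q\otimes_{K^q}K\to M$ is a surjection between $M^q$-spaces of dimension $q^d$.

(b) Consider the maps
$$L^q\otimes_{K^q}\Omega_{K^q}\longrightarrow L^q\otimes_k\Omega_k\longrightarrow\Omega_{L^q}.$$
Frobenius identifies the composite with $L\otimes_K\Omega_K\to\Omega_L$. This has rank $w$, since $L=L^pK$ and $[L:L^p]=p^w$. The middle space has dimension $\operatorname{trdeg}_Ck=d$. So the cokernel of the first map, which is $L^q\otimes_k\Omega_{k/K^q}$, has dimension at most $d-w$. ∎

## 3. Proof of Theorem 1 in characteristic $p$

We may assume $d>0$, since otherwise $F=0$.

For a local $C$-algebra $N$, regard $N\otimes_{N^q}N$ as an $N$-algebra through the first factor. For $x\in A(N)$, use the group law of $A$ to define
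$$\delta_qx=(1\otimes x)-(x\otimes1)\in A(N\otimes_{N^q}N).$$
The map $\delta_q$ is a homomorphism, is functorial in $N$, and kills $A(N^q)$. The coordinates of $\delta_qx$ lie in the kernel of the multiplication map to $N$, so their $q$-th powers vanish. Hence $h(\delta_qx)$ makes sense for every $h\in N[[t]]$.

Let $D$ be the space of linear forms on $C[[t]]$ that kill some power of $(t)$. Let $T\subset D$ be the tangent space, consisting of the forms that kill $C+(t)^2$. For a field $k\supset C$, the ring $k[[t]]$ is the full linear dual of $D_k=k\otimes_CD$.

### Step 1. The schemes $Z_q$

Let $K_q=K^q(f_q)\subset K$ be the field generated over $K^q$ by the affine coordinates of $f_q\in A(K)$. Since $F$ vanishes on $W$, the image of $f_q$ in $A(L)$ lies in $A(L^q)$. Therefore
$$K^q\subset K_q\subset K\cap L^q .$$

The extension $K_q/K^q$ is finite, so $f_q$ defines a closed immersion $\operatorname{Spec}K_q\to A_{K^q}$. Extend scalars to $K_q$ and translate by $-f_q\in A(K_q)$. This gives a closed immersion
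$$(1\otimes f_q)-(f_q\otimes1):\ \operatorname{Spec}(K_q\otimes_{K^q}K_q)\longrightarrow A_{K_q}.$$
Its image is supported at the origin and has cotangent space $\Omega_{K_q/K^q}$. Let $Z_q\subset A_K$ be the base change of this image, and let $U_q\subset D_K$ be the annihilator of its ideal. By construction and by Lemma 3(b),
$$U_q\text{ is defined over }K\cap L^q,\qquad \dim_K(U_q\cap T_K)\le d-w. \tag{1}$$

For any branch, Lemma 3(a) embeds the coordinate ring $M\otimes_{K^q}K_q$ of $(Z_q)_M$ in $M\otimes_{M^q}M$. There we have $\delta_qf_q=\delta_qF$, because $F-f_q\in A(M^q)$. Thus, for $h\in M[[t]]$,
$$h(\delta_qF)=0\text{ in }M\otimes_{M^q}M\quad\Longleftrightarrow\quad \lambda(h)=0\text{ for all }\lambda\in U_q. \tag{2}$$

### Step 2. Their union is defined over $C$

The natural map $M\otimes_{M^{pq}}M\to M\otimes_{M^q}M$ sends $\delta_{pq}F$ to $\delta_qF$. So (2) gives $U_q\subset U_{pq}$. Put $U=\bigcup_qU_q$.

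For each $q$ we have $U=\bigcup_{q'\ge q}U_{q'}$, so $U$ is defined over $K\cap L^q$ by (1). These fields have intersection $C$ by Lemma 2(b). By (F4),
$$U=K\otimes_CH\quad\text{for a subspace }H\subset D.$$
Thus, for every branch and every $h\in M[[t]]$,
$$h(\delta_qF)=0\text{ for all }q\quad\Longleftrightarrow\quad\lambda(h)=0\text{ for all }\lambda\in H. \tag{3}$$

In particular $I=H^\perp\subset C[[t]]$ is a proper ideal, and it does not depend on the branch. Put $Z=\operatorname{Spf}(C[[t]]/I)$. Since $I^\perp=H$, the tangent space of $Z$ is $H\cap T$. Its extension to $K$ is the increasing union of the spaces $U_q\cap T_K$. Hence (1) gives
$$\dim Z\le\dim_C(H\cap T)\le d-w .$$

### Step 3. $F$ factors through $Z$

We specialize the first factor of $\delta_qF$ to the point $v$, where $F$ is zero. A valuation lets us do this even when $v$ is singular.

Let $h\in I$ and fix a branch $B$. By (F3), choose a discrete valuation ring $\mathcal O$ of $M$ dominating $B$, with uniformizer $\pi$ and residue field $\kappa$. It is torsion-free, hence flat, over the discrete valuation ring $\mathcal O^q$. So $\mathcal O\otimes_{\mathcal O^q}\mathcal O$ is also flat over $\mathcal O^q$, and embeds in its localization $M\otimes_{M^q}M$. By (3), $h(\delta_qF)=0$ already in $\mathcal O\otimes_{\mathcal O^q}\mathcal O$.

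Now apply the map
$$\mathcal O\otimes_{\mathcal O^q}\mathcal O\longrightarrow\kappa\otimes_{\mathcal O^q}\mathcal O=\kappa\otimes_{\kappa^q}(\mathcal O/\pi^q\mathcal O).$$
It sends the point $F\otimes1$ to $0$, so it sends $\delta_qF$ to $1\otimes F$. Therefore $1\otimes h(F)=0$, that is, $h(F)\in\pi^q\mathcal O$. This holds for all $q$, so $h(F)=0$ in $B$. As $B$ was arbitrary and $\widehat R$ is reduced, $h(F)=0$ in $\widehat R$.

### Step 4. $Z$ is a subgroup

Fix a branch $B$ and put $I'=\{h\in C[[t]]:h(F)=0\text{ in }B\}$. Step 3 shows that $I\subset I'$.

Let $h\in I'$ and $\lambda\in H$. Write
$$h(u\oplus t)=\sum_\alpha h_\alpha(u)\,t^\alpha,\qquad h_\lambda=\sum_\alpha\lambda(t^\alpha)\,h_\alpha,$$
where the second sum is finite. Put $g=\sum_\alpha h_\alpha(F)\,t^\alpha\in B[[t]]$. The ring $B\otimes_{B^q}B$ is local and finite over $B$, hence complete. In it,
$$g(\delta_qF)=h\big((F\otimes1)\oplus\delta_qF\big)=h(1\otimes F)=1\otimes h(F)=0 .$$
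By (3), $h_\lambda(F)=\lambda(g)=0$. So $h_\lambda\in I'$.

In particular $\lambda(h)=h_\lambda(0)=0$ for all $\lambda\in H$. This shows that $I'=I$. It follows that $\mu(h_\lambda)=0$ for all $h\in I$ and $\lambda,\mu\in H$. In other words, $h(u\oplus t)$ is killed by
$$H\otimes H=(H\otimes D)\cap(D\otimes H).$$
This space is the annihilator of the closed ideal $(I(u),I(t))\subset C[[u,t]]$, so $h(u\oplus t)$ lies in that ideal. Thus $Z$ is stable under the group law.

Finally, multiplication by $p$ on $\widehat A$ has no linear term, so $[q](t)\to0$. Inversion is therefore the limit of the maps $[q-1]$, each of which preserves $Z$. Since $I$ is closed, inversion preserves $Z$ as well. ∎

The equality $I=I'$ shows slightly more than was claimed: the formal image of $F$ is itself a subgroup.

## 4. Proof of Theorem 1 in characteristic $0$

Using the formal logarithm, choose $t$ so that $\oplus$ is ordinary addition. The $dt_i$ are then a basis of the invariant forms, so $\omega_i=dF_i$ lies in $\Omega_R$. The forms $\omega_i$ are closed, since $\Omega^2_R$ embeds in its completion. They map to $0$ in $L\otimes_S\widehat\Omega_S$, since $F$ vanishes on $W$.

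Renumber so that $\omega_1,\dots,\omega_e$ is a basis of their $K$-span in $\Omega_K$. Lemma 2(a) gives $e\le d-w$.

Fix $j>e$ and write $\omega_j=\sum_{i\le e}a_{ji}\omega_i$ with $a_{ji}\in K$. Differentiating gives $\sum_i da_{ji}\wedge\omega_i=0$. Wedging with all but one of $\omega_1,\dots,\omega_e$ gives
$$da_{ji}\wedge\omega_1\wedge\dots\wedge\omega_e=0\qquad(i\le e).$$
So $da_{ji}$ is a $K$-linear combination of $\omega_1,\dots,\omega_e$, and it maps to $0$ in $L\otimes_S\widehat\Omega_S$. By Lemma 2(b), $a_{ji}\in C$.

On each branch, $F_j-\sum_ia_{ji}F_i$ is therefore a constant. It is algebraic over $C$ and lies in the maximal ideal, so it is zero. Since $\widehat R$ is reduced, $F$ factors through the $e$-dimensional subgroup defined by $t_j=\sum_ia_{ji}t_i$ for $j>e$. ∎

## 5. Complement: special maps and Ax's theorem in characteristic $p$

Assume $\operatorname{char}C=p$. Let $\mathcal G=\operatorname{Spf}C[[t]]$ carry any formal group law, not necessarily commutative or algebraic. For $F:\widehat V\to\mathcal G$, put $\delta_qF=(F\otimes1)^{-1}(1\otimes F)$. This is a tuple in $\widehat R\otimes_{\widehat R^q}\widehat R$. Consider the condition

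$$\text{for every }q,\ \ \delta_qF\text{ is the image of a tuple in }R\otimes_{R^q}R. \tag{$*$}$$

**Theorem 4.** *If $F$ satisfies $(*)$ and vanishes on $W$, then $F$ factors through a formal subgroup of $\mathcal G$ of dimension at most $d-w$.*

*Proof.* Steps 2–4 use neither commutativity nor algebraicity of the group. So it suffices to construct spaces $U_q$ satisfying (1) and (2).

Fix $q$. Let $\delta$ be the image in $K\otimes_{K^q}K$ of the tuple given by $(*)$. Its entries are nilpotent. Let $U_q$ be the annihilator of the kernel of the evaluation map $K[[t]]\to K[\delta]$. Then (2) follows from Lemma 3(a).

To prove (1), fix a branch and put $M_q=M^q(F)$ and $K_q=K\cap M_q$. Every $B^q$-subalgebra of $B\otimes_{B^q}B$ is closed, being a submodule of a finite module over a complete Noetherian local ring. Hence $\delta_qF$ has entries in $B^q[F\otimes1,1\otimes F]$, and $1\otimes F=(F\otimes1)\,\delta_qF$ has entries in $B[\delta_qF]$. Passing to $M\otimes_{M^q}M$, we get
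$$\delta\in(M_q\otimes_{M^q}M_q)^n,\qquad M[\delta]=M\otimes_{M^q}M_q. \tag{4}$$

By the first relation, $M\otimes_KU_q$ is defined over $M_q$. By (F4), $U_q$ is defined over $K_q$.

The subspace $M[\delta]$ of $M\otimes_{K^q}K$ is defined over $K$. By the second relation in (4), it is also defined over $M^q$. So it is defined over $K\cap M^q$, which equals $K^q$ by Lemma 3(a). For $a\in K$, (4) shows that $1\otimes a\in M[\delta]$ exactly when $a\in K_q$. Therefore
$$K[\delta]=K\otimes_{K^q}K_q .$$

Since $F$ vanishes on $W$, the tuple $\delta$ maps to $0$ in $L\otimes_{L^q}L$. Hence $1\otimes K_q$ maps into $L\otimes1$, which means that $K_q\subset L^q$. Finally, the cotangent space of $K[\delta]$ is $K\otimes_{K_q}\Omega_{K_q/K^q}$. Lemma 3(b) now gives (1). ∎

Kowalski defines special maps in characteristic $p$ when $v$ is a smooth point, with regular parameters $x_1,\dots,x_d$. His condition says that each difference $F(x+y_ie_i)-F(x)$, taken in $A$ modulo $y_i^q$, has coefficients in $R$ [K19, Remark 5.18]. Here $e_i$ is the $i$-th unit vector.

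This condition implies $(*)$. Indeed, $R\otimes_{R^q}R=R[y]/(y_1^q,\dots,y_d^q)$ and $\delta_qF=F(x+y)-F(x)$. The latter telescopes into Taylor shifts of the one-variable differences, and Taylor coefficients of elements of $R$ lie in $R$. So Theorem 4 answers [K19, Question 1.9] positively.

**Corollary 5.** *Let $G$ be an algebraic group over a perfect field of characteristic $p$, and $\mathcal A$ a formal subgroup of $\widehat G$. Let $W\subset\mathcal A$ be an absolutely irreducible formal subscheme with Zariski closure $V$. Then some formal subgroup $\mathcal B$ of $\widehat G$ contains $\mathcal A$ and $\widehat V$ and satisfies*
$$\dim\mathcal B\le\dim\mathcal A+\dim V-\dim W .$$

*Proof.* As in the proof of [K19, Proposition 1.5], consider the Frobenius kernels $\mathcal A[q]$. They are finite normal subgroup schemes of $\mathcal A$ with union $\mathcal A$. The intersection $N$ of their normalizers in $G$ is a closed subgroup scheme, and $\mathcal A$ is a normal subgroup of $\widehat N$. In particular $V\subset N$.

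We use two standard facts [SGA3, VII$_B$, §§2.4 and 5]. There is a quotient homomorphism $\rho:\widehat N\to Q$ onto a Noetherian formal group, with kernel $\mathcal A$. Over a perfect field, $Q_{\rm red}$ is a subgroup given by a formal group law.

Let $\iota\in N(R)$ be the point given by the inclusion of $V$. The map $F=\rho\circ\iota$ vanishes on $W$, and it takes values in $Q_{\rm red}$ by (F1). It satisfies $(*)$, because $\delta_qF=\rho(\delta_q\iota)$ and the coordinates of $\delta_q\iota$ are nilpotent elements of $R\otimes_{R^q}R$. Let $Z$ be the subgroup given by Theorem 4, and take $\mathcal B=\rho^{-1}(Z)$. ∎

This proves the Main Conjecture of [K24] for perfect fields of characteristic $p$ and absolutely irreducible $W$. The characteristic $0$ case is [Ax, Theorem 1F].

Some irreducibility hypothesis is necessary. Let $\Gamma\subset\widehat{\mathbb G}_m^2$ be the Zariski dense graph of $x\mapsto x^\gamma$, with $\gamma\in\mathbb Z_p\setminus\mathbb Q$. Take $\mathcal A=\Gamma\times\Gamma$ and $W=(\Gamma\times1)\cup(1\times\Gamma)$. Then $\widehat V$ generates $\widehat{\mathbb G}_m^4$, while the bound would be $2+2-1=3$.
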